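\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{On a problem of S\'os about rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem{QUES}[THM]{Question}
\newtheorem{PROB}[THM]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}
\maketitle

\begin{abstract}
How many $3$-colorings of the edges of $K_n$ are needed if every triangle is to receive three different colors in at least one of them? This question is due to Vera S\'os. In 1995, K\"orner and Simonyi showed that the answer lies between $\log_3(n-1)$ and $\log_2 n$. We determine the asymptotics, proving that the answer is $\log_3 n$ up to an additive error of at most $(\log n)^{o(1)}$. We also find the asymptotics for any larger number of colors, and for simplices in complete hypergraphs of any fixed uniformity.
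\end{abstract}

\section{Introduction}
\label{sec:intro}

Many problems in extremal combinatorics and zero-error information theory ask for a small family of colorings of a set such that each of a prescribed list of subsets is \emph{rainbow}, that is, has no repeated color, in some member of the family. When the list consists of all pairs from an $n$-element set, it is necessary and sufficient that the elements receive distinct sequences of colors. With $q$ colors, the answer is therefore $\lceil \log_q n\rceil$.

For larger subsets this counting bound is usually far from the truth. The best known example is the perfect hashing problem \cite{FrKo, KoMa}, where the list consists of all subsets of a given size. For triples and three colors it is called the trifference problem. Here at least $\log_{3/2}(n/2)$ colorings are needed (see \cite{Elias}), and finding the correct multiple of $\log n$ is a notoriously hard problem. This paper concerns the version of trifference in which the objects being colored are the edges of a complete graph and the prescribed triples are its triangles. We show that in this case the counting bound is asymptotically correct.

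\subsection{Rainbow triangles}

The function that we study is the following.

\medskip

\noindent \textbf{Definition.}
For integers $n, q \ge 3$, let $t_q(n)$ be the least size of a family of $q$-colorings of the edges of $K_n$ such that every triangle is rainbow in at least one member of the family. Let $t(n) = t_3(n)$.

\medskip

The problem of estimating $t(n)$ was raised by S\'os and studied by K\"orner and Simonyi \cite{KoSi}, who proved that
\begin{equation} \label{eq:old}
\lceil \log_3 (n-1) \rceil \le t(n) \le \lceil \log_2 n \rceil - 1.
\end{equation}
Questions of the same kind for other graphs with three edges were later considered by Simonyi \cite{Simonyi}.

The lower bound holds because any two edges at a vertex lie in a common triangle, so the $n-1$ edges at a vertex receive distinct sequences of colors. More generally, this gives $t_q(n) \ge \log_q(n-1)$. To see that $\lceil \log_2 n\rceil$ colorings suffice, take the vertices to be binary strings of that length. In the $i$-th coloring, give the edge $xy$ color $2$ if $x$ and $y$ first differ in coordinate $i$, and color $x_i + y_i \bmod 2$ otherwise. Any three strings can be named $x, x', y$ so that $y$ leaves the common prefix of $x$ and $x'$ before the coordinate $i$ where $x$ and $x'$ first differ. In the $i$-th coloring, $xy$ and $x'y$ then have colors $0$ and $1$, while $xx'$ has color $2$.

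This construction keeps one color in reserve, and only the other two are used to tell $xy$ from $x'y$. If all three colors are used for that purpose, then the color left over for $xx'$ depends on the third vertex $y$, whereas $xx'$ must be colored once for all choices of $y$. To the best of our knowledge, neither of the leading constants in \eqref{eq:old} has been improved. Our main result closes the gap.

\begin{THM} \label{thm:main}
As $n$ tends to infinity, $t(n) = (1 + o(1)) \log_3 n$.
\end{THM}

We first prove this by a short explicit construction with error term $O(\sqrt{\log n})$. Replacing one ingredient by an algebraic one reduces the error term to $(\log n)^{o(1)}$, uniformly in the number of colors.

\begin{THM} \label{thm:sharp}
There is an absolute constant $C$ such that if $q \ge 3$, $n > q^3$ and $L = \lceil \log_q n \rceil$, then
\[ \log_q (n-1) \le t_q(n) \le L + 2^{C \sqrt{\log L \log \log L}}. \]
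\end{THM}

The idea is to color $xy$ and $x'y$ by coordinatewise sums in $\Z_q$ and to let the edge $xx'$ guess the coordinates of $y$, with guesses determined by the first difference of $x$ and $x'$. For each $y$ there are pairs $xx'$ all of whose relevant guesses are wrong. We arrange that these pairs form a graph of small chromatic number, so that they can be handled by a few extra colorings in which one color is kept in reserve.

Parts of this scheme have been used before. Conlon, Fox, Lee and Sudakov \cite[Section 3]{CFLS} treat exceptional pairs in the grid Ramsey problem by properly coloring the graph that they form, and they control its chromatic number through first differences. Combining many guesses with a second mechanism for the case when all of them fail is a feature of the hat guessing strategies of Alon, Ben-Eliezer, Shangguan and Tamo \cite{ABST}. Those strategies are also used in the recent lower bound for multicolor Ramsey numbers of triangles \cite{OpenAI} (see also \cite{Steiner}). Our bounds on chromatic numbers are instances of linear index coding \cite{BBJK}, and the matrices behind Theorem~\ref{thm:sharp} are of the kind introduced by Frankl and Wilson \cite{FrWi}.

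\subsection{Rainbow simplices}

The problem has a natural analogue for the complete $k$-uniform hypergraph $K_n^{(k)}$. A \emph{simplex} is a copy of $K_{k+1}^{(k)}$, so it has $k+1$ edges.

\medskip

\noindent \textbf{Definition.}
For integers $k \ge 2$ and $n, q \ge k+1$, let $t_q^{(k)}(n)$ be the least size of a family of $q$-colorings of the edges of $K_n^{(k)}$ such that every simplex is rainbow in at least one member of the family.

\medskip

Any two of the $n-k+1$ edges through a fixed set of $k-1$ vertices lie in a common simplex, and hence $t_q^{(k)}(n) \ge \log_q(n-k+1)$. Although $k+1$ edges must now be separated by the same coloring, this bound is again asymptotically tight.

\begin{THM} \label{thm:simplex}
For all fixed $k \ge 3$ and $q \ge k+1$,
\[ t_q^{(k)}(n) = \log_q n + O\big( (\log n)^{9/10} (\log \log n)^2 \big). \]
\end{THM}

Section~\ref{sec:prelim} collects some simple facts. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Section~\ref{sec:triangles}, and Theorem~\ref{thm:simplex} in Section~\ref{sec:simplices}. As the lower bounds were established above, only the upper bounds remain. Section~\ref{sec:conclusion} contains two open questions.

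\medskip

\noindent \textbf{Notation.}
Logarithms are to base $2$ unless another base is shown, and $[m] = \{1, \dots, m\}$. For distinct words $x, x'$ of the same length, $\delta(x,x')$ is the first coordinate in which they differ. When elements of $\Z_q$ need to be ordered, we identify them with $0, 1, \dots, q-1$.

\section{Preliminaries}
\label{sec:prelim}

We regard a family of $t$ edge colorings with $q$ colors as a labeling of the edges by words in $\Z_q^t$. Three words are \emph{trifferent} if there is a coordinate in which their entries are pairwise distinct. Call a labeling of the edges of a complete graph \emph{good} if the three words on each triangle are trifferent. Thus $t_q(n)$ is the least length of a good labeling of $K_n$.

By restricting to a subset of the vertices, we see that $t_q(n)$ and $t_q^{(k)}(n)$ are nondecreasing in $n$. On the vertex set $\Z_q$, giving the edge $xy$ the label $x+y$ is good, so
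\begin{equation} \label{eq:base}
t_q(q) = 1.
\end{equation}

For a prime $p$, the lines of the affine plane $\F_p^2$ fall into $p+1$ directions. The $p$ lines in each direction partition the plane, and two distinct points lie on exactly one line.

In Section~\ref{sec:simplices} we also need the standard probabilistic bound for perfect hashing (see, for instance, \cite{FrKo}).

\begin{LEMMA} \label{lem:hash}
Let $r \ge 2$ and let $\Omega$ be a finite set with $|\Omega| \ge 2$. There is a family of at most $\lceil r e^r \ln |\Omega| \rceil$ maps from $\Omega$ to $[r]$ such that on each $r$-element subset of $\Omega$ at least one of the maps is injective.
\end{LEMMA}

\begin{proof}
A uniformly random map is injective on a given $r$-set with probability $r!/r^r \ge e^{-r}$. If $\lceil r e^r \ln |\Omega| \rceil$ maps are chosen independently, then the expected number of $r$-sets on which none is injective is at most $\binom{|\Omega|}{r} |\Omega|^{-r} < 1$.
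\end{proof}

\section{Rainbow triangles}
\label{sec:triangles}

Let $q \ge 3$. Since $\lceil q/4 \rceil < q/2$, we can fix a partition
\[ \Z_q = A_1 \cup A_2 \cup A_3 \cup A_4 \qquad \text{with } |A_i| < q/2 \text{ for each } i. \]
When $q = 3$, three of the parts are singletons and the fourth is empty.

Let $\gamma$ be a coloring of the pairs of elements of $[b]$ with colors from $[4]$. It will serve as a table of guesses: two words that first differ in coordinate $j$ guess that the $l$-th entry of the third word lies in $A_{\gamma(jl)}$. For $y \in \Z_q^b$, let $\G(\gamma, y)$ be the graph on $\Z_q^b$ in which distinct words $x, x'$, with $j = \delta(x,x')$, are adjacent if and only if
\begin{equation} \label{eq:fail}
x_l = x'_l \quad \text{for every } l \in [b] \setminus \{j\} \text{ such that } y_l \in A_{\gamma(jl)}.
\end{equation}
In other words, $x$ and $x'$ are adjacent when they make no correct guess in a coordinate where they differ. Let $s_q(b)$ be the least positive integer $s$ for which there is a coloring $\gamma$ satisfying
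\[ \chi(\G(\gamma, y)) \le (q-1)^s \quad \text{for all } y \in \Z_q^b. \]
The next lemma reduces our problem to estimating $s_q(b)$.

\begin{LEMMA} \label{lem:step}
If $b \ge 1$ and $m \ge q^b$, then
\[ t_q(m q^b) \le t_q(m) + b + 2 s_q(b). \]
\end{LEMMA}

\begin{proof}
Let $X = \Z_q^b$ and $s = s_q(b)$, and let $\gamma$ be as in the definition of $s_q(b)$. For each $y \in X$, fix a proper coloring
\[ h_y : X \to (\Z_q \setminus \{0\})^s \]
of $\G(\gamma, y)$. Let $c_1$ and $c_2$ be good labelings of the complete graphs on $[m]$ and on $X$, both of length $t_q(m)$. The second exists because $|X| \le m$.

For distinct $x, x' \in X$, with $j = \delta(x,x')$, define a word $w(xx') \in \Z_q^b$ as follows. Its $j$-th entry is $0$. For $l \ne j$, its $l$-th entry is the least element of $\Z_q$ outside the set
\[ (x_l + A_{\gamma(jl)}) \cup (x'_l + A_{\gamma(jl)}). \]
This set has fewer than $q$ elements, so the definition makes sense, and it is symmetric in $x$ and $x'$.

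We label the edges of the complete graph on $[m] \times X$ by words made of four blocks, of lengths $t_q(m)$, $b$, $s$ and $s$. If $a < a'$ and $x, y \in X$, then the edge joining $(a,x)$ to $(a',y)$ is labeled
\[ \big( c_1(aa'),\ x + y,\ h_y(x),\ h_x(y) \big). \]
If $x \ne x'$, then the edge joining $(a,x)$ to $(a,x')$ is labeled
\[ \big( c_2(xx'),\ w(xx'),\ 0^s,\ 0^s \big). \]
It suffices to show that this labeling is good.

If the vertices of a triangle have three different first components, or all have the same first component, then its words are trifferent in the first block. Every other triangle has vertices $(a,x)$, $(a,x')$ and $(a',y)$ with $a \ne a'$ and $x \ne x'$. Let $j = \delta(x,x')$.

\medskip

\noindent \textbf{Case 1}: $x$ and $x'$ are not adjacent in $\G(\gamma,y)$.

By \eqref{eq:fail}, there is an $l \ne j$ with $x_l \ne x'_l$ and $y_l \in A_{\gamma(jl)}$. Whichever of $a$ and $a'$ is larger, the entries of the three words in coordinate $l$ of the second block are $x_l + y_l$, $x'_l + y_l$ and $w(xx')_l$. The first two are distinct, and the third was chosen outside a set containing both of them.

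\medskip

\noindent \textbf{Case 2}: $x$ and $x'$ are adjacent in $\G(\gamma,y)$.

In this case $h_y(x) \ne h_y(x')$. As these two words have no zero entries, the words $h_y(x)$, $h_y(x')$ and $0^s$ are trifferent. They are the third blocks of the three labels if $a < a'$, and the fourth blocks if $a > a'$.
\end{proof}

\begin{COR} \label{cor:iterate}
Let $L \ge 2$, let $h$ be the integer with $2^h < L \le 2^{h+1}$, and let $b_i = \min\{2^i, L - 2^i\}$ for $0 \le i \le h$. Then
\[ t_q(q^L) \le L + 2 \sum_{i=0}^{h} s_q(b_i). \]
\end{COR}

\begin{proof}
We have $b_i = 2^i$ for $i < h$ and $b_h = L - 2^h \le 2^h$, so $1 + \sum_i b_i = L$. Start from \eqref{eq:base} and apply Lemma~\ref{lem:step} with $m = q^{2^i}$ and $b = b_i$, for $i = 0, 1, \dots, h$ in turn.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Our first table of guesses comes from an affine plane.

\begin{LEMMA} \label{lem:plane}
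For all $q \ge 3$ and $b \ge 1$, we have $s_q(b) \le 32 \sqrt{b}$.
\end{LEMMA}

\begin{proof}
By Bertrand's postulate, there is an odd prime $p$ with $\sqrt{b} \le p \le 4\sqrt{b}$. Identify $[b]$ with a subset of $\F_p^2$, and number four of the directions in the plane as $1, 2, 3, 4$. Let $\gamma(jl) = i$ if the line through $j$ and $l$ has direction $i \in [4]$, and color the remaining pairs arbitrarily.

Fix $y \in \Z_q^b$. For each $i \in [4]$ and each line $\Lambda$ in direction $i$, define $\sigma_\Lambda : \Z_q^b \to \Z_q$ by
\[ \sigma_\Lambda(x) = \sum_{l \in \Lambda \cap [b] \,:\, y_l \in A_i} x_l. \]
We claim that the list of these $4p$ sums is a proper coloring of $\G(\gamma,y)$. Let $x$ and $x'$ be adjacent and let $j = \delta(x,x')$. Take the index $i$ with $y_j \in A_i$ and the line $\Lambda$ through $j$ in direction $i$. Then $j$ occurs in the sum defining $\sigma_\Lambda$. Any other $l$ occurring in this sum has $\gamma(jl) = i$ and $y_l \in A_i$, so $x_l = x'_l$ by \eqref{eq:fail}. Therefore
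\[ \sigma_\Lambda(x) - \sigma_\Lambda(x') = x_j - x'_j \ne 0, \]
which proves the claim. Since $q \le (q-1)^2$, it follows that $\chi(\G(\gamma,y)) \le q^{4p} \le (q-1)^{8p}$, and so $s_q(b) \le 8p \le 32\sqrt{b}$.
\end{proof}

Now let $n > q$ and $L = \lceil \log_q n \rceil$. Corollary~\ref{cor:iterate} and Lemma~\ref{lem:plane} give
\[ t_q(n) \le t_q(q^L) \le L + 64 \sum_{i=0}^{h} 2^{i/2} \le L + \frac{64 \sqrt{L}}{1 - 2^{-1/2}} \le L + 220 \sqrt{L}. \]
With $q = 3$, this and the lower bound in \eqref{eq:old} prove Theorem~\ref{thm:main}. \hfill $\Box$

\subsection{Proof of Theorem \ref{thm:sharp}}

Sums along lines can be replaced by any linear maps with a suitable pattern of zeros. The following lemma adapts the minrank bound for index codes of Bar-Yossef, Birk, Jayram and Kol \cite{BBJK} to our graphs.

\begin{LEMMA} \label{lem:rank}
Let $\gamma$ be a coloring of the pairs of elements of $[b]$ with colors from $[4]$. Suppose that for each $i \in [4]$ there are a prime $p_i$ and a $b \times b$ matrix $M_i$ over $\F_{p_i}$, of rank at most $r$, such that $M_i(j,j) = 1$ for all $j$ and $M_i(j,l) = 0$ whenever $j \ne l$ and $\gamma(jl) \ne i$. Then, for every $y \in \Z_q^b$,
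\[ \chi(\G(\gamma,y)) \le \prod_{i=1}^4 (p_i q)^r. \]
\end{LEMMA}

\begin{proof}
Let $e_i$ be the least integer with $p_i^{e_i} \ge q$, so that $p_i^{e_i} < p_i q$, and fix an injection $\iota_i : \Z_q \to \F_{p_i}^{e_i}$. Fix $y$. For $x \in \Z_q^b$, let $Z_i(x)$ be the $b \times e_i$ matrix over $\F_{p_i}$ whose $l$-th row is $\iota_i(x_l)$ if $y_l \in A_i$ and is zero otherwise. Give $x$ the color
\[ \big( M_1 Z_1(x), \dots, M_4 Z_4(x) \big). \]
Each column of $M_i Z_i(x)$ lies in the column space of $M_i$, so the $i$-th component takes at most $p_i^{r e_i} \le (p_i q)^r$ values.

Suppose that $x$ and $x'$ are adjacent, let $j = \delta(x,x')$, and take $i$ with $y_j \in A_i$. The $j$-th row of $M_i Z_i(x) - M_i Z_i(x')$ is
\[ \sum_{l \,:\, y_l \in A_i} M_i(j,l) \big( \iota_i(x_l) - \iota_i(x'_l) \big). \]
A term with $l \ne j$ vanishes by the assumption on $M_i$ if $\gamma(jl) \ne i$, and by \eqref{eq:fail} if $\gamma(jl) = i$. The sum is therefore $\iota_i(x_j) - \iota_i(x'_j) \ne 0$, and the coloring is proper.
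\end{proof}

If two of the matrices are over the same field, then their entrywise product is the identity, which forces $r \ge \sqrt{b}$. To do better we use four different characteristics. The construction is that of Frankl and Wilson \cite{FrWi}, which was exploited in the same way by Alon \cite{Alon} for Shannon capacity and by Lubetzky and Stav \cite{LuSt} for index coding.

\begin{LEMMA} \label{lem:fw}
If $P \ge 2$ is an integer and $1 \le b \le P^{P^2}$, then $s_q(b) \le 4(16P+2) P^{48P}$ for all $q \ge 3$.
\end{LEMMA}

\begin{proof}
For each $i \in [4]$, choose a prime $p_i$ with $2^{i-1} P < p_i \le 2^i P$. Assign distinct words $z_1, \dots, z_b \in [P]^{P^2}$ to the elements of $[b]$, and let $D(j,l)$ be the Hamming distance between $z_j$ and $z_l$. For $j \ne l$ we have $1 \le D(j,l) \le P^2$, so at most one of the four primes divides $D(j,l)$. Let $\gamma(jl) = i$ if $p_i$ divides $D(j,l)$, and color the remaining pairs arbitrarily. Over $\F_{p_i}$, define
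\[ M_i(j,l) = 1 - D(j,l)^{p_i - 1}. \]
By Fermat's little theorem, this is $1$ if $p_i$ divides $D(j,l)$ and $0$ otherwise. Thus $M_i$ has the pattern of entries required in Lemma~\ref{lem:rank}.

The identity
\[ D(j,l) = \sum_{u \in [P^2]} \sum_{a \in [P]} \mathbf{1}[(z_j)_u = a] \cdot \mathbf{1}[(z_l)_u \ne a] \]
shows that the matrix $D$ has rank at most $P^3$ over every field. Rank is submultiplicative under entrywise products, so $M_i$ has rank at most $1 + P^{3(p_i-1)} \le P^{48P}$. Finally, $p_i q \le 16 P q \le (q-1)^{16P+2}$, and the result follows from Lemma~\ref{lem:rank} with $r = P^{48P}$.
\end{proof}

Now let $L = \lceil \log_q n \rceil \ge 4$, and let $P \ge 2$ be the least integer with $P^{P^2} \ge L$. By minimality, $P^2 \log P = O(\log L)$. Hence $\log P = O(\log \log L)$ and
\[ P \log P = O\big( \sqrt{\log L \log \log L} \big). \]
The sum in Corollary~\ref{cor:iterate} has $\lceil \log L \rceil \le P^3$ terms, and Lemma~\ref{lem:fw} applies to each of them. Therefore
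\[ t_q(n) \le t_q(q^L) \le L + 8 P^3 (16P+2) P^{48P} = L + 2^{O(P \log P)}. \]
All the implied constants are absolute, so this proves Theorem~\ref{thm:sharp}. \hfill $\Box$

\section{Rainbow simplices}
\label{sec:simplices}

Throughout this section, $k \ge 3$ and $q \ge k+1$ are fixed, and implied constants may depend on them. We first use a coloring with few colors to tell apart all but one pair of edges in each simplex. That pair will play the role of $xy$ and $x'y$ in the previous section, and the other $k-1$ edges will do the guessing.

\subsection{A coloring with at most one repetition in each simplex}

We need the following result of Conlon, Fox, Lee and Sudakov \cite[Theorem 1.2 and Proposition 4.1]{CFLS}.

\begin{THM} \label{thm:cfls}
The edges of $K_N^{(3)}$ can be colored with $2^{O((\log N)^{2/5} (\log \log N)^{1/5})}$ colors so that every copy of $K_4^{(3)}$ receives at least three colors.
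\end{THM}

It will matter that the exponent $2/5$ is less than $1/2$. The theorem extends to simplices of higher uniformity.

\begin{LEMMA} \label{lem:types}
The edges of $K_N^{(k)}$ can be colored with $2^{O((\log N)^{2/5} \log \log N)}$ colors so that every simplex receives at least $k$ colors.
\end{LEMMA}

\begin{proof}
Take the vertices to be binary strings of length $\lceil \log N \rceil$, in lexicographic order. If $u < v < w$, then $v$ has a $1$ in coordinate $\delta(u,v)$ and a $0$ in coordinate $\delta(v,w)$, so
\begin{equation} \label{eq:shift}
\delta(u,v) \ne \delta(v,w).
\end{equation}
Let $c$ be the coloring of triples given by Theorem~\ref{thm:cfls}. For an edge $e = \{u_1 < \dots < u_k\}$, let $\tau(e)$ consist of the two lists
\[ \big( \delta(u_i, u_{i+1}) \big)_{1 \le i < k} \qquad \text{and} \qquad \big( c(u_i u_j u_l) \big)_{1 \le i < j < l \le k}. \]
The number of values of $\tau$ is within the required bound.

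Consider a simplex on $S = \{v_1 < \dots < v_{k+1}\}$ and write $e_a = S \setminus \{v_a\}$. Suppose that $\tau(e_a) = \tau(e_b)$ with $a < b$. If $b \ge a+2$, then the vertices in positions $a$ and $a+1$ are $v_{a+1}, v_{a+2}$ in $e_a$ and $v_a, v_{a+1}$ in $e_b$. This gives $\delta(v_a, v_{a+1}) = \delta(v_{a+1}, v_{a+2})$, contrary to \eqref{eq:shift}. Hence $b = a+1$. The order-preserving bijection from $e_a$ to $e_{a+1}$ sends $v_{a+1}$ to $v_a$ and fixes the other vertices, so
\begin{equation} \label{eq:twins}
c(v_a u u') = c(v_{a+1} u u') \quad \text{for all distinct } u, u' \in S \setminus \{v_a, v_{a+1}\}.
\end{equation}

Since edges of equal color have consecutive indices, no color appears three times on the simplex. If it had fewer than $k$ colors, there would therefore be disjoint pairs $\{a, a+1\}$ and $\{b, b+1\}$ with $\tau(e_a) = \tau(e_{a+1})$ and $\tau(e_b) = \tau(e_{b+1})$. Applying \eqref{eq:twins} to both pairs shows that $c$ takes at most two values on the triples in $\{v_a, v_{a+1}, v_b, v_{b+1}\}$, a contradiction.
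\end{proof}

\subsection{Proof of Theorem \ref{thm:simplex}}

Let $n$ be large and let $L = \lceil \log_q n \rceil$. We may take the vertex set to be $V = \Z_q^L$, on which we fix a linear order. Let $\tau$ be a coloring of the $k$-subsets of $V$ given by Lemma~\ref{lem:types}. By Lemma~\ref{lem:hash}, there are maps $\phi_1, \dots, \phi_B$ from the colors of $\tau$ to $[k-1]$, where
\[ B = O(L^{2/5} \log L), \]
such that on any $k-1$ distinct colors some $\phi_\beta$ is injective.

Choose a prime $p$ with $\sqrt{L} \le p \le 4\sqrt{L}$ and identify $[L]$ with a subset of $\F_p^2$. Since $L$ is large, $qB \le p$, so we can assign distinct directions of the plane to the pairs $(g, \beta) \in \Z_q \times [B]$. A line in the direction assigned to $(g,\beta)$ is said to be \emph{marked}, with \emph{mark} $(g,\beta)$. For distinct $x, x' \in V$, let $R(x,x')$ be the set of elements of $[L]$ that lie on a marked line through $\delta(x,x')$. For an edge $e$, put
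\[ s(e) = \sum_{v \in e} v \in \Z_q^L \qquad \text{and} \qquad R(e) = \bigcup_{\{x,x'\} \in \binom{e}{2}} R(x,x'). \]
Note that $|R(e)| \le \binom{k}{2} qBp$.

We label $e$ by a word $w(e) \in \Z_q^L$, obtained by changing $s(e)$ in some coordinates of $R(e)$. Suppose that there is exactly one pair $x < x'$ in $e$ with $l \in R(x,x')$, and that this pair satisfies $l \ne \delta(x,x')$ and $x_l \ne x'_l$. Let $(g,\beta)$ be the mark of the line through $\delta(x,x')$ and $l$, and set
\begin{equation} \label{eq:rule}
w(e)_l = \text{the $\phi_\beta(\tau(e))$-th smallest element of } \Z_q \setminus \{g,\ g + x_l - x'_l\}.
\end{equation}
This element exists since $q - 2 \ge k-1$. For all other $l$, set $w(e)_l = s(e)_l$.

The \emph{signature} of an edge $e$ consists of the following data:
\begin{enumerate}
  \setlength{\itemsep}{1pt}
  \item[(i)] the color $\tau(e)$;
  \item[(ii)] the set $\{\delta(x,x') : \{x,x'\} \in \binom{e}{2}\}$, which determines $R(e)$;
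  \item[(iii)] the restriction of $s(e)$ to $R(e)$;
  \item[(iv)] for each marked line $\Lambda$, with mark $(g,\beta)$ say, the number of $l \in \Lambda \cap [L]$ with $s(e)_l = g$.
\end{enumerate}
There are $qBp$ marked lines, and each number in (iv) is at most $p$. The logarithm of the number of possible signatures is therefore
\[ O(L^{2/5} \log L) + O(\log L) + O(Bp) + O(Bp \log p) = O(L^{9/10} \log^2 L). \]

\begin{CLAIM} \label{claim:signature}
If two edges of a simplex have the same signature, then there is an $l \in [L]$ such that the simplex is rainbow in the coloring $e \mapsto w(e)_l$.
\end{CLAIM}

The theorem follows quickly from the claim. Applying Lemma~\ref{lem:hash} to the set of possible signatures, with $r = k+1 \le q$, gives $O(L^{9/10} \log^2 L)$ colorings such that every simplex whose edges have distinct signatures is rainbow in one of them. By the claim, the $L$ coordinates of $w$ take care of all other simplices. Hence
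\[ t_q^{(k)}(n) \le L + O(L^{9/10} \log^2 L), \]
as required. It remains to prove the claim.

\begin{proof}[Proof of Claim \ref{claim:signature}]
Write the two edges as $e = Y \cup \{x\}$ and $e' = Y \cup \{x'\}$, where $|Y| = k-1$ and $x < x'$. The other edges of the simplex are $f_y = (Y \setminus \{y\}) \cup \{x,x'\}$ for $y \in Y$. Since $\tau(e) = \tau(e')$ and the simplex has at least $k$ colors under $\tau$, the $k-1$ colors $\tau(f_y)$ are distinct. Choose $\beta$ so that $\phi_\beta$ is injective on them.

Let $s = s(e)$ and $s' = s(e')$, so that $s - s' = x - x'$. By (ii) and (iii), the sets $R(e)$ and $R(e')$ are equal to a common set $R$, and $s$ and $s'$ agree on $R$.

Let $j = \delta(x,x')$ and $g = s_j$, and let $\Lambda$ be the line through $j$ with mark $(g,\beta)$. By (iv), the words $s$ and $s'$ take the value $g$ equally often on $\Lambda \cap [L]$. As $s_j = g$ and $s'_j \ne g$, there must be an $l \in \Lambda \cap [L]$ with
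\[ s'_l = g \qquad \text{and} \qquad s_l \ne g. \]
Then $l \ne j$, $x_l \ne x'_l$ and $l \notin R$. In particular, coordinate $l$ was not changed in forming $w(e)$ or $w(e')$, so
\[ w(e')_l = g \qquad \text{and} \qquad w(e)_l = g + x_l - x'_l \ne g. \]

Now let $y \in Y$. We have $l \in R(x,x')$. Every other pair $\{u,u'\}$ of vertices of $f_y$ is contained in $e$ or in $e'$, so $R(u,u') \subseteq R$ and $l \notin R(u,u')$. Thus $w(f_y)_l$ is given by \eqref{eq:rule}, with the pair $x < x'$ and the mark $(g,\beta)$. That is, it is the $\phi_\beta(\tau(f_y))$-th smallest element of $\Z_q \setminus \{w(e)_l, w(e')_l\}$. By the choice of $\beta$, these $k-1$ elements are distinct, and so the $k+1$ edges of the simplex have different entries in coordinate $l$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

\subsection{The second-order term}

Theorem~\ref{thm:sharp} shows that $t(n) - \log_3 n$ is at most $(\log n)^{o(1)}$, but we have no lower bound beyond \eqref{eq:old}. If this difference were bounded, then the edges at each vertex of an optimal labeling would use a positive proportion of all ternary words of the given length.

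\begin{QUES}
Does $t(n) - \log_3 n$ tend to infinity?
\end{QUES}

\subsection{Other graphs}

One may replace the triangle by any graph $H$ and allow as many colors as $H$ has edges. For the star $K_{1,3}$, any three words at a vertex must be trifferent, so at least $\log_{3/2}((n-1)/2)$ colorings are needed and the counting bound is not tight. This obstruction does not arise for cycles. For $n \ge 4$, any two edges of $K_n$ lie in a common $4$-cycle, so in the following problem at least $\log_4 \binom{n}{2}$ colorings are needed.

\begin{PROB}
Find the asymptotics of the least number of $4$-colorings of the edges of $K_n$ such that every $4$-cycle is rainbow in at least one of them.
\end{PROB}

\end{document}
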